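# The exponents for which the $p$-compact operators form a tensor product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galicer, Lassalle and Turco identified the tensor norm $/d_p$ of the ideal $\mathcal K_p$ of $p$-compact operators. They proved that $\mathcal K_p(E;F)=E^*\widehat\otimes_{/d_p}F$ for all $E$ and all $p$ when $F$ has the approximation property. We determine exactly which sets of exponents occur as the set where this representation fails, for general, for reflexive, and for separable reflexive spaces $F$. In particular, the representation can hold for every finite $p$ in a space without the approximation property, and the exponents in $(2,\infty)$ are independent of one another.

## 1. Introduction

Scalars are real or complex, $p'$ is the conjugate exponent, and $L_p$ denotes any space $L_p(\mu)$. An operator $T:E\to F$ is *$p$-compact* [SK], $1\le p<\infty$, if
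$$T(B_E)\subset\Big\{\sum_j a_jx_j: a\in B_{\ell_{p'}}\Big\}\quad\text{for some }(x_j)\in\ell_p(F),$$
with $c_0$ in place of $\ell_{p'}$ when $p=1$. Its norm $\kappa_p(T)$ is the infimum of $\|(x_j)\|_p$. For $p=\infty$ we take the compact operators and the injective tensor norm.

Galicer, Lassalle and Turco [GLT, Theorem 3.3] proved that $\mathcal K_p$ is associated with $/d_p$; see also the independent work of Pietsch [P]. They deduced [GLT, §3] that
$$\kappa_p(T)=\pi_p(T^*)\qquad(T\in\mathcal K_p),\tag{1}$$
where $\pi_p$ is the $p$-summing norm, and that $E^*\widehat\otimes_{/d_p}F$ is the $\kappa_p$-closure of the finite-rank operators. Thus the representation
$$\mathcal K_p(E;F)=E^*\widehat\otimes_{/d_p}F\quad\text{isometrically, for every Banach space }E,\tag{2}$$
is equivalent to the *$\kappa_p$-approximation property* ($\kappa_p$-AP) of $F$ studied in [DPS]. It holds for all $p$ if $F$ has the approximation property (AP) [GLT, Proposition 3.10 and Theorem 3.11]. For $p=\infty$ it is equivalent to the AP. Put
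$$\mathcal E(F)=\{p\in[1,\infty]: (2)\text{ fails}\}.$$

### Previous results

- One always has $2\notin\mathcal E(F)$, and each $p\ne2$ belongs to some $\mathcal E(F)$. See Delgado, Piñeiro and Serrano [DPS], who build on Reinov [R1].
- If $F\subset L_p$ fails the AP, then $p\in\mathcal E(F)$ (Oja [O]).
- If $F$ is the dual of a space of cotype 2, then $\mathcal E(F)\cap[1,2]=\emptyset$ [GLT, W1].
- For $2<p,q<\infty$, some subspace $F\subset\ell_q$ has $[p,\infty]\subset\mathcal E(F)$ (Wirzenius [W2]).
- Wirzenius [W2, Theorem 3.1] proved a monotonicity theorem on $[1,2)$ for the dual property, the $\mathcal K_{up}$-AP. For reflexive spaces this gives condition (ii) below.

J. M. Kim asked in 2017 whether the $\kappa_p$-AP, or the $\mathcal K_{up}$-AP, implies the AP when $p=1$ or $2<p<\infty$. The case $p=1$ is settled in [W2], where the problem is recorded. To my knowledge, the case $2<p<\infty$ has remained open, and no space was known to distinguish two finite exponents on the same side of 2.

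### New results

Call $S\subset[1,\infty]$ **admissible** if

- (i) $2\notin S$;
- (ii) $p\in S$ and $p<2$ imply $[1,p]\subset S$;
- (iii) $S\neq\emptyset$ implies $\infty\in S$.

**Theorem 1.** Let $S\subset[1,\infty]$.

(a) $S=\mathcal E(F)$ for some Banach space $F$ if and only if $S$ is admissible. In that case $F$ can be chosen reflexive.

(b) $S=\mathcal E(F)$ for some separable reflexive space $F$ if and only if $S$ is an admissible $F_\sigma$ set.

The main new content is the realization of all these sets, together with the $F_\sigma$ restriction.

Recall that the *$p$-AP* of [SK] asks that the identity be approximable by finite-rank operators uniformly on $p$-compact sets.

**Corollary 2.** Each of the following occurs for a separable reflexive space.

(a) The representation (2) holds for every finite $p$, but the AP fails.

(b) For a prescribed $p_0\in(2,\infty)$, (2) fails at $p_0$ and holds at every other finite exponent.

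(c) For a prescribed $p_0\in[1,2)$, (2) holds exactly for $p_0<p<\infty$.

(d) The $p$-AP holds for every finite $p$, but (2) fails for every $p\ne2$.

(e) Saphar's approximation property of order $r$ holds for every $1<r\le\infty$, and the $\mathcal K_{up}$-AP holds for every finite $p$, but the AP fails.

Parts (a) and (e) answer Kim's question above in the negative, for all $p$ at once.

Section 2 translates (2) into a statement about operators from $F$ to $L_p$, and Section 3 proves necessity. Section 4 constructs random vectors in $\ell_p^N$ that every operator into $L_q$ makes small, for suitable $q\ne p$. Section 5 uses these vectors to glue finite-dimensional $\ell_p$-spaces together. The gluing produces a telescoping trace obstruction in the manner of Enflo [E], Davie [D] and Szankowski [Sz]. Operators into $L_p$ detect this obstruction, and operators into $L_q$ do not.

## 2. A criterion

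Let $\mathcal F(F)$ denote the finite-rank operators on $F$, and $\tau_c$ the topology of uniform convergence on compact sets. Call a bounded operator $w:F\to Y$ **inner approximable** if it lies in the $\tau_c$-closure of $\{wR:R\in\mathcal F(F)\}$. The AP of $F$ says that all operators on $F$ are inner approximable.

By Grothendieck's theorem [LT, I, 1.e.3], the $\tau_c$-continuous functionals on $\mathcal L(F;Y)$ are exactly the maps
$$U\mapsto\sum_j\xi_j(Ux_j),\qquad \xi_j\in Y^*,\quad x_j\in F,\quad\sum_j\|\xi_j\|\|x_j\|<\infty.\tag{3}$$

For $m\in\mathbb N$, let $\Sigma_m$ be the set of pairs $(p,\nu)$, where $1\le p\le m$ and $\nu(x)=\|wx\|$ for some contraction $w:F\to L_p$. This set is compact in $[1,m]\times\mathbb R^F$. Indeed, a limit of such pairs along an ultrafilter is induced by a contraction into an ultraproduct of spaces $L_{p_i}$ with $p_i\to p$. That ultraproduct is a Banach lattice in which $\|f+g\|^p=\|f\|^p+\|g\|^p$ for disjoint $f,g$. It is therefore an $L_p$-space, by Kakutani's theorem [LT, II, 1.b.2].

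The following criterion is related to the trace condition in [DPS] and to the descriptions of Saphar's property in [BR].

**Proposition 3.** Let $1\le p<\infty$. Then (2) holds if and only if every bounded operator from $F$ into an $L_p$-space is inner approximable.

*Proof.* Assume (2), and let $w:F\to L_p$. Suppose a functional (3) vanishes on all $wR$. By Hahn–Banach, it suffices to show that it vanishes on $w$.

Rescale so that $(x_j)\in\ell_p(F)$ and $(\|\xi_j\|)\in\ell_{p'}$, reading $c_0$ for $\ell_{p'}$ if $p=1$. Taking $R$ of rank one gives
$$\sum_j\xi_j(wx)\,x_j=0\qquad(x\in F).\tag{4}$$
Define $\theta:\ell_{p'}\to F$ by $\theta e_j=x_j$. Let $E=\ell_{p'}/\ker\theta$, let $\bar e_j\in E$ be the class of $e_j$, and let $T:E\to F$ be the induced $p$-compact operator.

We use Kwapień's inequality $\pi_p(U)\le\pi_p(U^*)$ for $U:E\to L_p$. For the target $\ell_p^k$, and $(a_j)$ of weak $\ell_p$-norm at most 1, it follows from
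$$\sum_j\|Ua_j\|^p\le\sum_{i\le k}\|U^*e_i^*\|^p\le\pi_p(U^*)^p.$$
The general case follows by conditional expectations.

The sequence $(\bar e_j)$ has weak $\ell_p$-norm at most 1. Hence, by (1), the functional $\Psi(U)=\sum_j\xi_j(wU\bar e_j)$ on $\mathcal K_p(E;F)$ satisfies
$$|\Psi(U)|\le\|(\xi_j)\|_{p'}\,\pi_p(wU)\le\|(\xi_j)\|_{p'}\,\|w\|\,\kappa_p(U).$$
By (4), $\sum_j\xi_j(wx)\bar e_j=0$ for every $x$, so $\Psi$ vanishes on finite-rank operators. By (2), $0=\Psi(T)=\sum_j\xi_j(wx_j)$.

Conversely, suppose that all operators $F\to L_p$ are inner approximable. Let $T\in\mathcal K_p(E;F)$, with $(x_j)\in\ell_p(F)$ as in the definition. Let $\mathcal P$ be the set of functions $x\mapsto\|wx\|^p$, for contractions $w:F\to L_p$. It is pointwise compact, and taking $\ell_p$-sums shows that it is convex. Put
$$h(R,\varphi)=\sum_j\varphi(x_j-Rx_j)\qquad(R\in\mathcal F(F),\ \varphi\in\mathcal P).$$
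This function is convex in $R$, and continuous and affine in $\varphi$.

Write $x_j=\alpha_jz_j$ with $\alpha\in\ell_p$ and $z_j\to0$. The hypothesis then gives $\inf_Rh(R,\varphi)=0$ for every $\varphi$. By the minimax theorem, $\inf_R\max_\varphi h(R,\varphi)=0$.

For $f\in F^*$ we have $\|(T-RT)^*f\|^p\le\sum_j|f(x_j-Rx_j)|^p$. A finite family in $F^*$ of weak $\ell_p$-norm at most 1 defines a contraction $F\to\ell_p^k$. Summing over such a family and using (1), we obtain
$$\kappa_p(T-RT)^p\le\max_{\varphi\in\mathcal P}h(R,\varphi).$$
So $T$ is a $\kappa_p$-limit of finite-rank operators. ∎

**Lemma 4.** If $F$ is the $\ell_2$-sum of an arbitrary family $(F_i)$, then $\mathcal E(F)=\bigcup_i\mathcal E(F_i)$.

*Proof.* Let $J_i$ and $P_i$ be the inclusions and projections. If $w:F_i\to Y$ and $wP_iR_\alpha\to wP_i$ in $\tau_c$, then $w(P_iR_\alpha J_i)\to w$ in $\tau_c$.

In the other direction, any $w:F\to Y$ is the $\tau_c$-limit of the finite sums $\sum wJ_iP_i$. So $w$ is inner approximable if every $wJ_i$ is. Apply Proposition 3, or use arbitrary targets $Y$ when $p=\infty$. ∎

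## 3. Necessity

**Admissibility.** Let $w:F\to L_2$, and let $P$ be the orthogonal projection onto a finite-dimensional subspace of $w(F)$. Then $Pw=wR$ for some $R\in\mathcal F(F)$, and these operators converge to $w$ in $\tau_c$. This gives (i).

If $1\le q\le p\le2$, every $L_p$-space embeds isometrically in an $L_q$-space, by stable random variables. Proposition 3 then gives (ii). The same embedding is used in [W2]. Finally, (iii) holds because the AP makes all operators inner approximable.

**The $F_\sigma$ condition.** Let $F$ be reflexive, with a dense sequence $(a_i)$. We adapt Grothendieck's argument for the metric approximation property to show that an inner approximable contraction $w:F\to Y$ lies in the $\tau_c$-closure of
$$\mathcal B=\{wR: R\in\mathcal F(F),\ \|wR\|\le1\}.$$

If not, some functional $\Phi$ of the form (3) satisfies $|\Phi|\le1$ on $\mathcal B$ and $|\Phi(w)|>1$. Extend the restriction of $\Phi$ to $w\mathcal F(F)$ to a functional of norm at most 1 on the compact operators $\mathcal K(F;Y)$. Since $F$ is reflexive, the natural map $F\widehat\otimes_\pi Y^*\to\mathcal K(F;Y)^*$ is a metric surjection [FS, Theorem 1]. So the extension is given by a functional $\Phi_1$ of the form (3) with $\sum\|\xi_j\|\|x_j\|<|\Phi(w)|$. But $\Phi-\Phi_1$ vanishes on $w\mathcal F(F)$, and hence on $w$. This contradicts $\|w\|\le1$.

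Let $O_{m,k}$ be the set of $(p,\nu)\in\Sigma_m$ for which some $R\in\mathcal F(F)$ satisfies
$$\sup_{x\in B_F}\nu(Rx)<2,\qquad \nu(a_i-Ra_i)<1/k\quad(i\le k).$$
This set is open in $\Sigma_m$, because $R(B_F)$ is totally bounded and every $\nu$ is 1-Lipschitz.

For $p\le m$, the preceding argument shows that a contraction $w:F\to L_p$ is inner approximable exactly when $(p,\|w\cdot\|)\in\bigcap_kO_{m,k}$. Thus $\mathcal E(F)\setminus\{\infty\}$ is the union of the first-coordinate projections of the compact sets $\Sigma_m\setminus O_{m,k}$. Hence $\mathcal E(F)$ is $F_\sigma$.

## 4. Random vectors that distinguish exponents

Let $\mathbb K$ be the scalar field and $V_n=(\mathbb K^2)^{\otimes n}$. Give $V_n$ its standard basis, the corresponding norms $\|\cdot\|_p$, and the bilinear pairing $\langle x,y\rangle=\sum x_iy_i$.

For $A\subset\{1,\dots,n\}$, let $W_A$ act by
$$2^{-1/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$$
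on the tensor factors indexed by $A$, and by the identity on the others. It is symmetric and orthogonal, and
$$W_AW_B=W_{A\triangle B},\qquad\|W_A\|_{p\to p}\le2^{|A|/2}.\tag{5}$$

For $n\ge2$ put $l=\lfloor n/2\rfloor$, $L=L(n)=2^l$, $M=2^{n-l}$ and $N=LM=2^n$. For $c\in\{0,1\}^{n-l}$, choose signs $\varepsilon_c$ and points $a(c)\in\{0,1\}^l$, all independent and uniform. Call this finite probability space $\Omega_n$. Set
$$z=\sum_c\varepsilon_c\,e_{a(c)}\otimes e_c,\qquad
y=y_n=\begin{cases}z&\text{if }2<p<\infty,\\ W_{\{1,\dots,l\}}z&\text{if }1\le p<2.\end{cases}$$
Thus $y$ depends only on which side of 2 the exponent $p$ lies.

The vector $y$ has constant modulus on its support, and its norms do not depend on $\omega\in\Omega_n$. Counting coordinates gives
$$\|y\|_p\|y\|_{p'}=M,\qquad
\|W_Ay\|_p=2^{-|A|\,|1/2-1/p|}\|y\|_p\quad(A\subset\{1,\dots,l\}).\tag{6}$$

Call a function $\tilde y:\Omega_n\to V_n$ **reproducing** if
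$$L\,\mathbb E\big[\langle x,y\rangle\tilde y\big]=x\qquad(x\in V_n).\tag{7}$$
The covariance matrix of $y$ is $L^{-1}I$, so $y$ itself is reproducing.

For $1\le q<\infty$ define
$$d(p,q)=\begin{cases}
\min\{\frac1p,\ \frac12-\frac1p,\ |\frac1p-\frac1q|\},&p>2,\\[2pt]
\min\{\frac1p-\frac12,\ \frac1p-\frac1q\},&p<2.
\end{cases}$$
Below, $C_q$ denotes constants depending only on $q$.

**Lemma 5.** Suppose $d=d(p,q)>0$. For every $T:(V_n,\|\cdot\|_p)\to L_q$ there is a reproducing $\tilde y$ with
$$\max_\omega\|T\tilde y(\omega)\|\le C_q\,n\,2^{-nd/2}\,\|T\|\,\|y\|_p.$$

*Proof.* Assume $\|T\|=1$. The random vector $Z=Ty/\|y\|_p$ is a sum of $M$ independent symmetric vectors, one for each $c$, each of norm at most $M^{-1/p}$. We first prove
$$\mathbb E\|Z\|\le C_q2^{-nd/2}.\tag{8}$$

*Case 1: $p<2$.* The space $L_q$ has type $r=\min(q,2)>p$. Hence $\mathbb E\|Z\|\le C_qM^{1/r-1/p}$.

*Case 2: $p>r:=\max(q,2)$.* For $j\in\{0,1\}^l$ put $z^{(j)}=\sum_c\varepsilon_ce_{a(c)+j}\otimes e_c$, with addition modulo 2. These $L$ vectors have the same distribution as $z$, and their supports are disjoint. Every signed sum of them has $\ell_p$-norm $N^{1/p}$. Since $L_q$ has cotype $r$,
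$$\big(L\,\mathbb E\|Tz\|^r\big)^{1/r}\le C_qN^{1/p}.$$
As $\|z\|_p=M^{1/p}$, we get $\mathbb E\|Z\|\le C_qL^{1/p-1/r}$.

*Case 3: $2<p<q$.* Let $f_1,\dots,f_N$ be the images of the basis vectors, and let $f=(\sum|f_i|^2)^{1/2}$. Averaging over signs gives
$$\|f\|_q\le\Big(\mathbb E\Big\|\sum_i\pm f_i\Big\|_q^q\Big)^{1/q}\le N^{1/p}.$$
Rosenthal's inequality [Ro] states that independent mean-zero scalar variables satisfy
$$\mathbb E\Big|\sum\zeta_c\Big|^q\le C_q\Big[\Big(\sum\mathbb E|\zeta_c|^2\Big)^{q/2}+\sum\mathbb E|\zeta_c|^q\Big].$$
Apply it pointwise to $Tz$ and integrate:
$$\mathbb E\|Tz\|\le C_q\Big[L^{-1/2}\|f\|_q+\Big(L^{-1}\sum_i\|f_i\|_q^q\Big)^{1/q}\Big]\le C_q\big[L^{-1/2}N^{1/p}+M^{1/q}\big].$$
Thus $\mathbb E\|Z\|\le C_q(L^{1/p-1/2}+M^{1/q-1/p})$.

Since $L,M\ge2^{(n-1)/2}$, (8) follows in all three cases.

We next use Talagrand's form of the Hoffmann-Jørgensen inequality [LeT, Theorem 6.20]. For independent mean-zero Banach-valued variables $Z_c$ and $k\ge2$, it gives
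$$\Big(\mathbb E\Big\|\sum Z_c\Big\|^k\Big)^{1/k}\le Kk\Big[\mathbb E\Big\|\sum Z_c\Big\|+\big(\mathbb E\max_c\|Z_c\|^k\big)^{1/k}\Big],$$
with $K$ universal. Take $k=2n$, and use (8), $d\le1/p$ and Markov's inequality. For a suitable $\eta=C_qn2^{-nd/2}$, the event $B=\{\|Z\|>\eta\}$ then has probability at most $2^{-2n}$.

Define $P:V_n\to V_n$ by $Px=L\,\mathbb E[1_B\langle x,y\rangle y]$. By (6),
$$\|P\|_{p\to p}\le LM\,\mathbb P(B)\le2^{-n}.$$
Put $\tilde y=1_{B^c}\,y+Py$. Then
$$L\,\mathbb E[\langle x,y\rangle\tilde y]=(x-Px)+Px=x,$$
and $\|T\tilde y\|\le(\eta+2^{-n})\|y\|_p$ everywhere. ∎

## 5. The construction

### Data

Take a nonempty forest with levels $n\ge n_0=2000$. Its roots have level $n_0$. Each vertex of level $n$ has one or two children, of level $n+1$. There are at most $n$ vertices of level $n$.

Assign to each vertex $s$ an exponent $p_s\in[1,\infty)$. We require all the $p_s$ to lie on the same side of 2, and
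$$\gamma:=\inf_s\Big|\frac12-\frac1{p_s}\Big|>0,\qquad
\Big|\frac1{p_s}-\frac1{p_t}\Big|\le\frac2n\tag{9}$$
whenever $s$ has level $n$ and $t$ is a child of $s$. We use the vectors $y_n$ for that side of 2. Note that $\gamma\le1/2$.

**Proposition 6.** For these data there is a separable reflexive space $F$ with the following properties.

(a) $F$ fails the AP.

(b) If $1\le p<\infty$ and some branch $(s_n)_{n\ge n_0}$ satisfies $|1/p_{s_n}-1/p|\le2/n$ for all $n$, then $p\in\mathcal E(F)$.

(c) If $1\le q<\infty$ and $d(p_s,q)\ge n^{-1/4}$ for all sufficiently large $n$ and all $s$ of level $n$, then $q\notin\mathcal E(F)$.

The rest of this section proves the proposition.

### Definition of $F$

A **link** is a quadruple $g=(s,t,b,\sigma)$, where $t$ is a child of $s$, $b\in\{0,1\}$ and $\sigma\in\{-1,1\}$. Its level is the level $n$ of $s$.

Two distinct links are *neighbours* if they share a vertex. Each link has at most 19 neighbours. We can therefore choose colours $\chi(g)\in\{1,\dots,20\}$ so that neighbours have different colours. Put
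$$A_g=\{20j+\chi(g):0\le j<\lfloor\sqrt n\rfloor\},\qquad W_g=W_{A_g},\qquad\lambda_g=\frac{2^{\sqrt n}}{\|y_n\|_{p_s}}.$$
For $n\ge n_0$ we have $20\sqrt{n+1}\le\lfloor(n-1)/2\rfloor$. So, if $h$ is a neighbour of $g$,
$$A_g\cap A_h=\emptyset,\qquad|A_g\cup A_h|\ge\sqrt n,\qquad A_g\cup A_h\subset\{1,\dots,\lfloor(n-1)/2\rfloor\}.\tag{10}$$

Let $G$ be the $\ell_2$-sum of the following finite-dimensional spaces:

- for each vertex $s$ of level $n$, the space $X_s=(V_n,\|\cdot\|_{p_s})$, with inclusion $i_s:V_n\to G$ and projection $P_s:G\to V_n$;
- for each link $g$ of level $n$, the space $X_g=\ell_1(\Omega_n)$, with unit vectors $\delta_{g,\omega}$.

Let $J_b:V_n\to V_{n+1}$ be the map $x\mapsto x\otimes e_b$, and let $J_b^\top$ be its transpose. For $g=(s,t,b,\sigma)$ of level $n$, define $\iota_g,D_g:V_n\to G$ by
$$\iota_g=(i_s+\sigma i_tJ_b)W_g,\qquad
D_gx=\frac{L(n)}{\lambda_g}\,\mathbb E_\omega\big[\langle x,y_n(\omega)\rangle\,\delta_{g,\omega}\big].$$
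Set
$$F=G\big/\,\overline{\operatorname{span}}\{D_gx-\iota_gx: g\text{ a link of level }n,\ x\in V_n,\ n\ge n_0\},$$
with quotient map $Q$. The space $F$ is separable and reflexive.

A bounded operator on $G$ descends to $F$, with the same norm, if it agrees on $D_gx$ and $\iota_gx$ for all $g$ and $x$. Let $F_0\subset F$ be the dense subspace of images of finitely supported elements of $G$.

### Proof of (c)

Let $w:F\to L_q$ be a contraction, and let $n$ be large. For each link $g=(s,t,b,\sigma)$ of level $n$, apply Lemma 5 with $p=p_s$ to the operator $wQi_sW_g$. By (5), this operator has norm at most $2^{\sqrt n/2}$. We obtain a reproducing $\tilde y_g$ such that
$$\lambda_g\max_\omega\|wQi_sW_g\tilde y_g(\omega)\|\le\eta_n:=C_q\,n\,2^{3\sqrt n/2-n^{3/4}/2}.$$

Define a finite-rank operator $\widehat R_n:G\to F$ as follows.

- It equals $Q$ on the vertex summands of level at most $n$ and on the link summands of level less than $n$.
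- It vanishes on all summands of level greater than $n$.
- On a link $g=(s,t,b,\sigma)$ of level $n$, it is given by $\widehat R_n\delta_{g,\omega}=\lambda_gQi_sW_g\tilde y_g(\omega)$.

This operator clearly respects the relations of links whose level is not $n$. For a link of level $n$, (7) gives
$$\widehat R_nD_gx=Qi_sW_gx=\widehat R_n\iota_gx.$$
So $\widehat R_n$ descends to an operator $R_n\in\mathcal F(F)$.

There are at most $8n$ links of level $n$. By Cauchy–Schwarz,
$$\|wR_n\|\le1+\sqrt{8n}\,\eta_n,$$
and the right side tends to 1. For each $x\in F_0$ we have $R_nx=x$ for all large $n$. Hence $wR_n\to w$ in $\tau_c$, and Proposition 3 proves (c).

### Coordinate operators

For a vertex $s$ of level $n$, define $v_s:F\to V_n$ as follows. On the vertex summands, $v_sQ=P_s$. On a link $h$ of level $m$,
$$v_sQ\delta_{h,\omega}=\lambda_hP_s\iota_hy_m(\omega).$$
This prescription is nonzero on only finitely many summands. It respects the relations because $y_m$ is reproducing. Thus $v_s$ is well defined and bounded, and $v_sQi_s=I$.

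For a link $g=(s,t,b,\sigma)$ of level $n$, put
$$u_g=W_g(v_s-\sigma J_b^\top v_t):F\to(V_n,\|\cdot\|_{p_s}).$$

**Lemma 7.** $\|u_g\|\le150\cdot2^{(1-\gamma)\sqrt n}$.

*Proof.* We estimate $u_gQ$ on each summand of $G$. If a vertex $r$ equals $s$ or is adjacent to it, then (9) shows that $\|\cdot\|_{p_r}$ and $\|\cdot\|_{p_s}$ differ by a factor of at most 8 on $V_m$, for $m\le n+1$. So, by (5), $u_gQ$ has norm at most $8\cdot2^{\sqrt n/2}$ on each of $X_s$ and $X_t$.

On $X_g$ the operator vanishes, because
$$(P_s-\sigma J_b^\top P_t)\iota_g=W_g-\sigma^2J_b^\top J_bW_g=0.$$

Let $h$ be a neighbour of $g$, with level $m$ and first vertex $r$. Then $|m-n|\le1$, and $r$ equals $s$ or is adjacent to it. The vector $u_gQ\delta_{h,\omega}$ is a sum of at most two terms of the form
$$\pm\lambda_hW_gBW_hy_m(\omega),\qquad B\in\{I,\ J_{b'},\ J_b^\top,\ J_b^\top J_{b'}\},\quad b'\in\{0,1\}.$$
Each such $B:V_m\to V_n$ is a contraction for every $\ell_p$-norm. It leaves the first $n-1$ tensor factors untouched, so $W_gB=BW_g$. By (5), (6) and (10),
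$$\|u_gQ\delta_{h,\omega}\|_{p_s}\le2\lambda_h\,2^{-\gamma\sqrt n}\|y_m\|_{p_s}
\le16\cdot2^{\sqrt m-\gamma\sqrt n}\le32\cdot2^{(1-\gamma)\sqrt n}.$$
Since $X_h$ is an $\ell_1$-space, this bounds the norm on $X_h$.

The operator vanishes on all remaining summands. At most 21 summands contribute, and $32\sqrt{21}<150$. ∎

### Proof of (a) and (b)

For $T\in\mathcal L(F)$ and a vertex $s$ of level $n$, put
$$\tau_s(T)=2^{-n}\operatorname{tr}(v_sTQi_s).$$
Fix a child $t$ of $s$. For $g=(s,t,b,\sigma)$, the identity $W_g^2=I$ gives
$$\operatorname{tr}(u_gTQ\iota_g)=\operatorname{tr}\big((v_s-\sigma J_b^\top v_t)\,TQ\,(i_s+\sigma i_tJ_b)\big).$$
Sum over the four links on this edge. The terms linear in $\sigma$ cancel, and $\sum_bJ_bJ_b^\top=I$. The sum is therefore
$$4\operatorname{tr}(v_sTQi_s)-2\operatorname{tr}(v_tTQi_t)=4\cdot2^n\big(\tau_s(T)-\tau_t(T)\big).$$

Now substitute $Q\iota_g=QD_g$. By (6), $2^{-n}L(n)/\lambda_g=2^{-\sqrt n}/\|y_n\|_{p_s'}$. Hence
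$$\tau_s(T)-\tau_t(T)=\frac{2^{-\sqrt n}}4\sum_{b,\sigma}\mathbb E_\omega\Big\langle u_gTQ\delta_{g,\omega},\ \frac{y_n(\omega)}{\|y_n\|_{p_s'}}\Big\rangle.\tag{11}$$

Fix a branch $(s_n)_{n\ge n_0}$. Let $w$ be the operator on $F$ whose components are $v_{s_{n_0}}$ and the operators
$$w_g=2^{-(1-\gamma/2)\sqrt n}u_g,$$
where $g$ runs over the four links from $s_n$ to $s_{n+1}$, for all $n$. By Lemma 7, $\|w_g\|\le150\cdot2^{-\gamma\sqrt n/2}$. These bounds are summable, so $w$ is bounded into the $\ell_1$-sum of the target spaces.

Written in terms of $w_g$, the right side of (11) is $2^{-\gamma\sqrt n/2}$ times a finite average of expressions $\xi(wTx)$ with $\|\xi\|,\|x\|\le1$. Summing (11) along the branch shows that the limit
$$\Phi(T)=\lim_n\tau_{s_n}(T)$$
exists and has a representation
$$\Phi(T)=\sum_j\xi_j(wTx_j),\qquad\sum_j\|\xi_j\|\|x_j\|<\infty.\tag{12}$$

Clearly $\Phi(I)=1$. If $x\in F_0$, then $v_{s_n}x=0$ for large $n$, so $\Phi(f\otimes x)=0$ for every $f\in F^*$. By continuity, $\Phi$ vanishes on $\mathcal F(F)$. By (3) and (12), $w$ is not inner approximable. This proves (a).

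Under the hypothesis of (b), use the given branch. The norms $\|\cdot\|_{p_{s_n}}$ and $\|\cdot\|_p$ on $V_n$ differ by a factor of at most 4. We may therefore give every target the $\ell_p$-norm and take their $\ell_p$-sum. The operator $w$ remains bounded, and (12) remains valid. Thus some operator $F\to\ell_p$ is not inner approximable, and Proposition 3 gives $p\in\mathcal E(F)$. This completes the proof of Proposition 6. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Necessity was proved in Section 3. For sufficiency, we first realize three kinds of sets by separable reflexive spaces.

*The set $\{\infty\}$.* Take a single branch, with exponent $p_n=n^{1/4}$ at level $n$. Then (9) holds. For each finite $q$, we have $d(p_n,q)=n^{-1/4}$ for all large $n$. Proposition 6 gives $\mathcal E(F)=\{\infty\}$.

*The sets $[1,p]\cup\{\infty\}$, for $1\le p<2$.* Take a single branch with constant exponent $p$. Proposition 6 puts $p$ and $\infty$ in $\mathcal E(F)$, and excludes every finite $q>p$. Condition (ii) supplies the rest of $[1,p]$.

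*The sets $C\cup\{\infty\}$, for nonempty compact $C\subset(2,\infty)$.* As vertices of level $n$, take the pairs $s=(n,I)$, where $I\subset[0,1)$ is a half-open dyadic interval of length $2^{-\lfloor\log_2n\rfloor}$ that meets $\{1/p:p\in C\}$. The children of $(n,I)$ are the vertices $(n+1,I')$ with $I'\subset I$. Choose $p_s\in C$ with $1/p_s\in I$.

There are at most $n$ vertices of level $n$, each with one or two children. Their intervals have length at most $2/n$, so (9) holds. For $p\in C$, the intervals containing $1/p$ form a branch as in Proposition 6(b). For finite $q\notin C$, compactness gives $\inf_sd(p_s,q)>0$, so Proposition 6(c) applies. Hence $\mathcal E(F)=C\cup\{\infty\}$.

Every nonempty admissible set is a union of sets of these three kinds. If it is $F_\sigma$, countably many suffice. By Lemma 4, the $\ell_2$-sum of the corresponding spaces realizes it. This sum is reflexive, and it is separable in the countable case. The empty set is realized by $\ell_2$. ∎

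**Proof of Corollary 2.** For (a), (b) and (c), apply Theorem 1(b) to $\{\infty\}$, $\{p_0,\infty\}$ and $[1,p_0]\cup\{\infty\}$.

For (d), choose separable reflexive spaces $F_m$, $m\ge3$, with
$$\mathcal E(F_m)=[1,2-1/m]\cup[2+1/m,m]\cup\{\infty\}.$$
Their $\ell_2$-sum $F$ has $\mathcal E(F)=[1,\infty]\setminus\{2\}$. Each finite partial sum has the $\kappa_q$-AP for all large finite $q$. The $\kappa_q$-AP implies the $q$-AP (see [W2, §2]), which implies the $p$-AP for $p\le q$. So every partial sum has the $p$-AP for all finite $p$. The projections onto the partial sums preserve $p$-compact sets and converge to the identity in $\tau_c$. Hence $F$ also has the $p$-AP for all finite $p$.

For (e), take $X=F^*$ with $F$ as in (a). It is separable and reflexive, and it fails the AP. If $X$ is reflexive and $X^*$ has the $\kappa_p$-AP, then $X$ has Saphar's property of order $p'$, by [DPS, Theorem 2.3] and [R2, Corollary 2.7]. It also has the $\mathcal K_{up}$-AP, by the duality theorems of Kim and of Lassalle and Turco recalled in [W2, §1]. Apply these facts for every $1\le p<\infty$. ∎
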